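\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A universal receiver for square complexes]{A universal receiver of rank two for CAT(0) square complexes}
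\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every CAT(0) square complex of bounded degree embeds quasi-isometrically in the symmetric space of $\SL_3(\R)$. Hence a single finitely generated group of rank two, namely any cocompact lattice in $\SL_3(\R)$, contains a quasi-isometric copy of every $2$-dimensional right-angled Artin group. A rank two symmetric space of noncompact type has this property iff it is irreducible.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
By a {\em square complex} we mean a cube complex of dimension at most two. The basic CAT(0) examples come from right-angled Artin groups: if $\Ga$ is a finite triangle-free graph, then the group $A_\Ga$ acts geometrically on a CAT(0) square complex. Following Bader--Bensaid--Petyt \cite{BBP2}, call a metric space a {\em universal receiver} for a class of spaces if every member of the class embeds in it quasi-isometrically.

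Rank, the largest dimension of a quasi-isometrically embedded Euclidean space, cannot drop under such an embedding. A universal receiver for the $2$-dimensional groups $A_\Ga$ therefore has rank at least two. This paper is about whether a finitely generated group, or a symmetric space, can attain that bound. The known results point in both directions.

$\bullet$ {\em Products of two trees.} Fisher--Whyte \cite{FW} found a quasi-isometric embedding of $\mathbf H^2\times\mathbf H^2$ in $\SL_3(\R)/\SO(3)$. Bensaid--Nguyen \cite{BN} embedded a product of $n$ trivalent trees in every symmetric space of noncompact type and rank $n$.

$\bullet$ {\em Colorings.} Building on \cite{BDS}, Rull \cite{Rull} embedded $A_\Ga$ in a product of $\chi(\Ga)$ trivalent trees, where $\chi$ is the chromatic number. With the previous item this reaches rank two when $\Ga$ is bipartite. However, $\chi$ is unbounded on triangle-free graphs. Moreover some square complexes of degree five embed isometrically in no finite product of trees \cite{DP}.

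$\bullet$ {\em Obstructions.} The group of an odd cycle of length at least five embeds quasi-isometrically in no product of two hyperbolic spaces \cite[Theorem E]{BBP1}; see \cite{BBP3} for more on products. No $2$-dimensional right-angled Artin group is a universal receiver for the others \cite[Theorem F]{BBP2}. The same paper rules out the universal cover of any compact nonpositively curved square complex without self-intersecting hyperplanes.

$\bullet$ {\em Representations.} Wang \cite{Wang} constructed discrete faithful representations of certain right-angled Artin groups in higher rank Lie groups. Homomorphisms cannot make $\SL_3(\R)$ universal, since it has no subgroup $F_2\times F_2$.

\subsection{Statement of results}
Let $X=\SL_3(\R)/\SO(3)$, with a fixed invariant Riemannian metric $d_X$. We give the vertex set of a square complex the path metric $d$ of its $1$-skeleton.

\begin{theorem}
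\label{thmmain}
There is an absolute constant $L$ with the following property. Let $Y$ be a CAT(0) square complex whose vertices have degree at most $\De$. Then for every $t\geq t_0(\De)$ there is a map $f:Y^{(0)}\to X$ such that
$$
L^{-1}t\,d(x,y)\leq d_X(f(x),f(y))\leq L\,t\,d(x,y)
$$
for all vertices $x,y$. In particular, $Y$ embeds quasi-isometrically in $X$.
\end{theorem}

No group action or coloring is assumed. The degree bound cannot simply be dropped, because $X$ has bounded geometry.

\begin{corollary}
\label{corlattice}
Let $\Lambda$ be a cocompact lattice in $\SL_3(\R)$. Every group acting geometrically on a CAT(0) square complex embeds quasi-isometrically in $\Lambda$. A finitely generated right-angled Artin group $A_\Ga$ embeds quasi-isometrically in $\Lambda$ iff $\Ga$ is triangle-free.
\end{corollary}

So a universal receiver of the least possible rank exists, and the chromatic obstruction of \cite{BBP2} disappears when the target is $X$. Together with \cite{FW} and \cite{BBP1}, the theorem settles the problem for all rank two symmetric spaces of noncompact type.

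\begin{corollary}
\label{corranktwo}
For a symmetric space $Z$ of noncompact type and rank two, the following are equivalent.
\begin{enumerate}[(1)]
\item $Z$ is irreducible.
\item $Z$ is a universal receiver for CAT(0) square complexes of bounded degree.
\item $Z$ is a universal receiver for $2$-dimensional finitely generated right-angled Artin groups.
\end{enumerate}
\end{corollary}

Our argument uses dimension two, and the ordering of $\R$, in an essential way. We do not know the answer to the following.

\begin{question}
For $n\geq3$, does every $n$-dimensional finitely generated right-angled Artin group embed quasi-isometrically in $\SL_{n+1}(\R)$? Does Theorem \ref{thmmain} hold for the building of $\SL_3$ over a non-archimedean local field?
\end{question}

\subsection{Discussion of the proofs}
Any two points of the projective plane lie on a line, so at infinity they span a flat sector of $X$ made of two Weyl chambers. We aim to send the two boundary rays of each quarter-plane toward points. This imposes no incidence conditions, only general position, and that is why the chromatic number plays no role.

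Up to bounded error, a point of $X$ is a symmetric convex body in $\R^3$ modulo scaling. Fix a base vertex of $Y$ and a large number $\la$. We attach a vector $v_h$ to each hyperplane $h$, and send a vertex $x$ to the convex hull $K(x)$ of the unit ball and the vectors $\pm v_h$, where $h$ runs over the hyperplanes separating $x$ from the base vertex. The vector $v_h$ is $\la$ times a perturbation of the sum of the vectors of the hyperplanes immediately before $h$. The upper Lipschitz bound is then automatic. The lower bound has three steps.

{\em Step 1. The vectors leaving a vertex are in uniformly general position.} Each $v_h$ is chosen once, but must work at all of the unboundedly many edges dual to $h$. The hyperplanes of $Y$ are trees, and we show that moving along one costs only a bounded factor.

{\em Step 2. Linear functionals grow at a predictable rate.} A Perron--Frobenius type argument shows that a functional which is positive on the first steps of an interval grows by about $\la$ in each layer of the interval. This separates $K(x)$ from $K(y)$ in most cases.

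{\em Step 3. The remaining cancellations can be avoided.} We choose the vectors in a lexicographic order, so that the relevant hyperplanes on the way to $x$ are treated after all of $K(y)$ is known. Each perturbation is chosen to keep a sum of negative moments bounded. Negative moments are used in a similar way in \cite{EMM}.

The growth rates in Step 2 are a real analogue of the fact that a generic nilpotent matrix supported on a poset has the Greene--Kleitman partition as its Jordan type \cite{Gan}. We do not need that result.

\subsection{Organization of the paper}
Section \ref{secprelim} fixes notation for square complexes and convex bodies. The vectors are chosen in Section \ref{secchoice}. Steps 1 and 2 are carried out in Sections \ref{secgeneral} and \ref{secgrowth}. We prove Theorem \ref{thmmain} in Section \ref{secproof} and the corollaries in Section \ref{seccor}.

\section{Preliminaries}
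\label{secprelim}

\subsection{Square complexes}
Let $Y$ be a CAT(0) square complex with a base vertex $o$. For a vertex $x$, let $H(x)$ be the set of hyperplanes separating $o$ from $x$. For hyperplanes $g\neq h$, write $g<h$ if the halfspace of $h$ not containing $o$ lies in the halfspace of $g$ not containing $o$. We use the following standard facts \cite{Sag,Rol}.
\begin{itemize}
\item $d(x,y)$ is the size of the symmetric difference $H(x)\triangle H(y)$.
\item $H(x)$ is a lower set for $<$, and each lower set contained in $H(x)$ is $H(z)$ for a unique vertex $z$.
\item Two distinct members of $H(x)$ cross iff they are incomparable.
\item No three hyperplanes pairwise cross.
\end{itemize}
Write $x\leq y$ if $H(x)\subset H(y)$, and define $x\wedge y$ by $H(x\wedge y)=H(x)\cap H(y)$.

The {\em base} of a hyperplane $h$ is the vertex $b(h)$ with $H(b(h))=\{g\mid g<h\}$. The maximal elements of this set are the {\em predecessors} of $h$; there are at most two. A hyperplane dual to an edge at $x$ is {\em incoming} at $x$ if it belongs to $H(x)$, and {\em outgoing} otherwise. The incoming hyperplanes are the maximal elements of $H(x)$. So there are at most two, and if there are two they cross.

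\begin{lemma}
\label{lemoutgoing}
Let $h$ be outgoing at $x$.
\begin{enumerate}[(1)]
\item $b(h)\leq x$, and $h$ is outgoing at every $z$ with $b(h)\leq z\leq x$. The set $H(x)\setminus H(b(h))$ is a chain whose members cross $h$.
\item Each incoming hyperplane at $x$ either crosses $h$ or is a predecessor of $h$. At most one crosses $h$, and none does iff $x=b(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $H(x)\cup\{h\}$ belongs to a vertex, and $h$ is maximal in it. So each member of $H(x)$ lies below $h$ or crosses $h$. Those crossing $h$ cannot cross one another, and hence form a chain. The assertions follow.
\end{proof}

For $m\leq x$ put $P(m,x)=H(x)\setminus H(m)$. The minimal elements of $P=P(m,x)$ are its {\em first steps}. They are outgoing at $m$. A nonempty $P$ has either one first step or two that cross. The {\em height} of $h\in P$ is the size of a longest chain in $P$ ending at $h$. The elements of a given height form a {\em layer}, which has one or two members; the layers are the cubes of a normal cube path \cite{NR}. Let $\ell(P)$ be the number of layers and $s(P)$ the number of layers with two members. Thus
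$$
|P|=\ell(P)+s(P),\qquad s(P)\leq\ell(P).
$$

\subsection{Convex bodies}
A {\em body} is a compact convex neighborhood $K$ of $0\in\R^n$ with $K=-K$. It defines a norm $\|v\|_K$ on vectors, and a dual norm $\|\phi\|_K=\max_K|\phi|$ on linear functionals. If $\pi$ is the orthogonal projection along $v\neq0$, then Steiner symmetrization gives
\begin{equation}
\label{eqnprojection}
\frac1n\cdot\frac{2|v|}{\|v\|_K}\vol(\pi K)\leq\vol K\leq\frac{2|v|}{\|v\|_K}\vol(\pi K).
\end{equation}
If $\|v\|_K\geq1$, then $\conv(K,\pm v)$ has the same projection as $K$, and $v$ lies on its boundary. Hence
\begin{equation}
\label{eqnaddvector}
\frac{\|v\|_K}{n}\leq\frac{\vol\conv(K,\pm v)}{\vol K}\leq n\|v\|_K.
\end{equation}

\begin{lemma}
\label{lemrandom}
Let $K\subset\R^3$ be a body, let $w$ be uniformly distributed in $\frac14K$, and let $u=u_0+w$ with $u_0$ fixed. For every functional $\phi\neq0$ and every $t>0$,
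$$
\mathbf P\big(|\phi(u)|<t\|\phi\|_K\big)\leq12t,\qquad
\mathbf E\,|\phi(u)|^{-1/2}\leq25\,\|\phi\|_K^{-1/2}.
$$
\end{lemma}

\begin{proof}
Assume $\|\phi\|_K=1$. By Brunn's theorem the density of $\phi(w)$ is largest at $0$. The body $K$ contains a double cone over its central section, with apexes at the levels $\phi=\pm1$, so this density is at most $4\cdot\frac32=6$. This gives the first bound. The expectation is at most $1+6\int_{-1}^1|s|^{-1/2}\,ds=25$.
\end{proof}

For bodies $K,K'\subset\R^3$ let
$$
D(K,K')=\inf\{\log(t'/t)\mid tK\subset K'\subset t'K\}.
$$
Identify $X$ with the set of ellipsoids centered at $0$, modulo scaling. On $X$, the function $D$ is the logarithm of the ratio of the extreme relative singular values, so it is bi-Lipschitz equivalent to $d_X$. By John's theorem \cite{John}, every body $K$ is within $D$-distance $\frac12\log3$ of an ellipsoid $J(K)$.

\section{Choosing the vectors}
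\label{secchoice}

In this section we construct the bodies $K(x)$. Until the end of Section \ref{secproof}, $Y$ is a {\em finite} CAT(0) square complex of degree at most $\De$, with base vertex $o$. The letters $c,C$ denote positive constants that depend only on $\De$, and may change from line to line. The same dependence holds for $\de,\de_i,\eta$, whose values are fixed. The parameter $\la$ is always assumed to be large in terms of $\De$.

\subsection{The bodies}
Let $B\subset\R^3$ be the unit ball. Given a vector $v_h\in\R^3$ for each hyperplane $h$, put
$$
K(x)=\conv\big(B\cup\{\pm v_h\mid h\in H(x)\}\big).
$$
We write $\|\cdot\|_x$ for $\|\cdot\|_{K(x)}$, and $\dist_x$ for the corresponding distance. As $x$ increases, norms of vectors decrease, while the norms of functionals,
$$
\|\phi\|_x=\max\Big(\|\phi\|_o,\ \max_{h\in H(x)}|\phi(v_h)|\Big),
$$
increase. Our vectors will have the form
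\begin{equation}
\label{eqnrule}
v_h=\la u_h,\qquad u_h=w_h+\sum_{a\text{ predecessor of }h}v_a,\qquad w_h\in\tfrac14K(b(h)).
\end{equation}
In particular,
\begin{equation}
\label{eqnthree}
\|u_h\|_x\leq3\quad\text{whenever }b(h)\leq x.
\end{equation}
We also fix, once and for all, a nonzero vector $r\in\R^3$.

\subsection{Ordering the hyperplanes}
Number the hyperplanes compatibly with $<$. For distinct vertices $x,y$, say that $y$ comes before $x$ if the lowest numbered member of $H(x)\triangle H(y)$ belongs to $H(x)$. This lexicographic order is total and extends $\leq$. Now order the hyperplanes according to their bases, breaking ties arbitrarily, and denote the resulting total order by $\prec$. Note that $g<h$ implies $g\prec h$. Also, among the hyperplanes outgoing at $x$, those with base $x$ come last.

\begin{lemma}
\label{lemorder}
Let $m=x\wedge y$, and suppose the lowest numbered member $a$ of $H(x)\triangle H(y)$ lies in $H(x)$. If $h\in H(x)$ satisfies $a<h$ and $m\leq b(h)$, then $g\prec h$ for all $g\in H(y)$.
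\end{lemma}

\begin{proof}
Since $m\leq b(h)\leq x$, the set $H(b(h))\triangle H(y)$ is contained in $H(x)\triangle H(y)$. It contains $a$, which lies in $H(b(h))$. So $y$ comes before $b(h)$. Finally $b(g)\leq y$.
\end{proof}

\subsection{Test functionals}
Let $m<y$ be vertices. As soon as $v_g$ is known for all $g\in H(y)$, we fix the following data. Let $q_{m,y}=v_g$ for some $g$ of maximal height in $P(m,y)$. Choose three functionals, each of norm one for $\|\cdot\|_m$:
\begin{itemize}
\item $\phi_{m,y}$ minimizes $\|\cdot\|_y$;
\item $\theta_{m,y}$ vanishes on $u_g$ for each first step $g$ of $P(m,y)$;
\item $\psi_{m,y}$ is $\|\cdot\|_m$-closest to $\theta_{m,y}$ among those vanishing on $q_{m,y}$.
\end{itemize}
We call $\phi_{m,y}$ and $\psi_{m,y}$ the {\em test functionals} of $(m,y)$.

\begin{proposition}
\label{propchoice}
Let $\de_0=1/(48(\De+1)^2)$. There are vectors of the form \eqref{eqnrule} with the following two properties.
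\begin{enumerate}
\item[(G)] For each $h$, we have $\dist_{b(h)}(u_h,W)\geq\de_0$ for every subspace $W$ spanned by at most two members of
$$
\{r\}\cup\{u_g\mid g\text{ is outgoing at }b(h),\ g\prec h\}.
$$
\item[(T)] Let $h_1,\dots,h_j$ be hyperplanes, each a predecessor of the next. Let $m<y$ be vertices with $g\prec h_1$ for all $g\in H(y)$, and put $n=d(b(h_1),m)+d(m,y)$. Then both test functionals $\tau$ of $(m,y)$ satisfy
$$
|\tau(v_{h_j})|\geq300^{-2j}(4\De)^{-2n}\,\la^j\,\|\tau\|_{b(h_1)}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
We choose the $w_h$ in the order $\prec$. Define
$$
\Psi(h)=\sum300^{-j}(4\De)^{-n}\left(\frac{\la^j\|\tau\|_{b(h_1)}}{|\tau(v_h)|}\right)^{1/2},
$$
where the sum runs over all data $(h_1,\dots,h_j;m,y,\tau)$ as in (T) with $h_j=h$. Everything in this finite sum except $v_h$ is known when the turn of $h$ comes. Property (T) follows if $\Psi(h)\leq1$ for all $h$.

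Suppose that this bound and (G) have been arranged for all hyperplanes before $h$. Choose $w_h$ uniformly in $\frac14K(b(h))$. Condition (G) involves at most $(\De+1)^2$ subspaces, each contained in a plane. By Lemma \ref{lemrandom} it fails with probability at most $12\de_0(\De+1)^2=\frac14$.

The same lemma gives
$$
\mathbf E\,\big(\la/|\tau(v_h)|\big)^{1/2}\leq25\,\|\tau\|_{b(h)}^{-1/2}.
$$
A term of $\Psi(h)$ with $j=1$ thus has expectation at most $\frac1{12}(4\De)^{-n}$. At most $\De^i$ vertices lie at distance $i$ from a given vertex, so these weights $(4\De)^{-n}$ add up to at most $2(\frac43)^2<4$. For $j>1$ we have $\|\tau\|_{b(h)}\geq|\tau(v_{h_{j-1}})|$. So such a term has expectation at most $\frac1{12}$ of the corresponding term of $\Psi(h_{j-1})$. As $h$ has at most two predecessors, $\mathbf E\,\Psi(h)\leq\frac1{12}(4+2)=\frac12$. Hence $\Psi(h)>1$ with probability at most $\frac12$, and some choice of $w_h$ meets both requirements.
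\end{proof}

From now on the vectors are as in Proposition \ref{propchoice}.

\section{General position at every vertex}
\label{secgeneral}

Property (G) only concerns a hyperplane at its base. Here we propagate it to all vertices; the result is Proposition \ref{propgeneral}.

Throughout this section $W$ is either $\{0\}$ or $\R r$, and $\|u\|^W_x=\dist_x(u,W)$. For a set $S$ of hyperplanes outgoing at $x$, let $\iota^W_x(S)$ be the largest $\iota\in[0,1]$ such that
$$
\Big\|\sum_{s\in S}\al_su_s\Big\|^W_x\geq\iota\max_{s\in S}|\al_s|\quad\text{for all real }\al_s,
$$
with $\iota^W_x(\emptyset)=1$. We write $\iota_x$ when $W=\{0\}$ and $\bar\iota_x$ when $W=\R r$. Thus $\bar\iota_x\leq\iota_x$.

\subsection{Moving along a chain}
The point of the next lemma is that the error does not depend on the length of the chain.

\begin{lemma}
\label{lemchain}
Suppose $P(m,x)$ is a chain $a_1<\dots<a_k$, and $\|u_{a_1}\|^W_m\geq\kappa\geq4/\la$. Then for every vector $u$,
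$$
2\|u\|^W_x\geq\dist_m(u,W+\R u_{a_1})-\frac{12\|u\|_m}{\kappa\la}.
$$
\end{lemma}

\begin{proof}
For $i<k$, the hyperplane $a_i$ is a predecessor of $a_{i+1}$, and any other predecessor lies in $H(m)$. So \eqref{eqnrule} gives, for every functional $\phi$,
$$
|\phi(v_{a_i})|\leq\frac{|\phi(v_{a_{i+1}})|}{\la}+\|\phi\|_m+\frac{\|\phi\|_x}4\leq\|\phi\|_m+\frac{\|\phi\|_x}2.
$$
It follows that $\|\phi\|_x\leq\max(2\|\phi\|_m,|\phi(v)|)$, where $v=v_{a_k}$. Equivalently, $K(x)\subset\conv(2K(m),\pm v)$.

We have $\|u_{a_1}\|_x\leq1/\la$. Working modulo $W$, we may therefore write
$$
u=\be v+e,\qquad u_{a_1}=\be'v+e',
$$
with $\|e\|^W_m\leq2\|u\|^W_x$ and $\|e'\|^W_m\leq2/\la$. Then $\|\be v\|^W_m\leq3\|u\|_m$ and $\|\be'v\|^W_m\geq\kappa/2$, so $|\be/\be'|\leq6\|u\|_m/\kappa$. The lemma follows from $u-(\be/\be')u_{a_1}=e-(\be/\be')e'$.
\end{proof}

\subsection{Independence of outgoing vectors}

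\begin{lemma}
\label{lembased}
Let $S$ be a set of hyperplanes outgoing at $x$, with $|S|+\dim W\leq3$. If some member of $S$ has base $x$, then there is $h\in S$ with
$$
\iota^W_x(S)\geq\tfrac14\de_0\,\iota^W_x(S\setminus\{h\}).
$$
\end{lemma}

\begin{proof}
Let $h$ be the $\prec$-last member of $S$. Its base is $x$. Suppose $u=\sum\al_su_s$ has $\|u\|^W_x=t$. By (G), $|\al_h|\leq t/\de_0$. By \eqref{eqnthree}, $\|u-\al_hu_h\|^W_x\leq4t/\de_0$. The bound follows.
\end{proof}

\begin{lemma}
\label{lemsingle}
If $h$ is outgoing at $x$, then $\dist_x(u_h,\R r)\geq\de_1:=\de_0^2/16$.
\end{lemma}

\begin{proof}
We induct on $|H(x)|$, and take $W=\R r$. If $x=b(h)$, use (G). Otherwise put $m=b(h)$. Then $P(m,x)$ is a chain $a_1<\dots<a_k$, and both $h$ and $a_1$ are outgoing at $m$. We claim that
$$
\dist_m(u_h,W+\R u_{a_1})\geq\de_0^2/4.
$$
If $a_1\prec h$, this follows from (G). If $h\prec a_1$, both have base $m$, and two applications of (G), as in Lemma \ref{lembased}, give $\bar\iota_m(\{h,a_1\})\geq\de_0^2/4$. This proves the claim.

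By induction $\|u_{a_1}\|^W_m\geq\de_1$. Lemma \ref{lemchain} now gives
$$
2\|u_h\|^W_x\geq\de_0^2/4-36/(\de_1\la)\geq2\de_1.\qedhere
$$
\end{proof}

\begin{lemma}
\label{lemtriangular}
Let $S$ be a set of at most three hyperplanes outgoing at $x$, and let $a$ be incoming at $x$. Suppose that $a$ is a predecessor of $h\in S$, and crosses the other members of $S$. Then
$$
\iota^W_x(S)\geq\tfrac17\,\iota^W_x(S\setminus\{h\})-C/\la.
$$
\end{lemma}

\begin{proof}
Let $H(x')=H(x)\setminus\{a\}$. By Lemma \ref{lemsingle} at $x'$, there is a functional $\phi$ with $\phi(r)=0$, $\phi(v_a)=1$ and $\|\phi\|_{x'}\leq1/(\de_1\la)$. Then $\|\phi\|_x=1$. For $s\in S\setminus\{h\}$ we have $b(s)\leq x'$, so $|\phi(u_s)|\leq C/\la$. By \eqref{eqnrule}, $\phi(u_h)\geq1-\frac14-C/\la\geq\frac12$.

Let $u=\sum\al_su_s$ with $\max|\al_s|=1$ and $\|u\|^W_x=t$. Applying $\phi$ gives $|\al_h|\leq2t+C/\la$, and hence $\|u-\al_hu_h\|^W_x\leq7t+C/\la$. Whether the largest coefficient is $\al_h$ or another one, we get $\iota^W_x(S\setminus\{h\})\leq7t+C/\la$.
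\end{proof}

\begin{proposition}
\label{propgeneral}
There is $\de\in(0,1]$ such that the following hold for every set $S$ of hyperplanes outgoing at a vertex $x$.
\begin{enumerate}[(1)]
\item If $S$ is a single hyperplane or a crossing pair, then $\bar\iota_x(S)\geq\de$.
\item If $S$ is any pair, then $\iota_x(S)\geq\de$.
\item If $S$ is a triple containing a crossing pair, then $\iota_x(S)\geq\de$.
\end{enumerate}
\end{proposition}

\begin{proof}
Single hyperplanes are covered by Lemma \ref{lemsingle}. We use Lemma \ref{lemoutgoing} freely.

{\em Step 1. Pairs such that no incoming hyperplane crosses both.} Call such a pair $S=\{g,h\}$ {\em split} at $x$. Crossing pairs are split. If $g$ or $h$ has base $x$, apply Lemma \ref{lembased}. Otherwise $g$ crosses an incoming hyperplane $a$, which must be a predecessor of $h$, and we apply Lemma \ref{lemtriangular}. In both cases Lemma \ref{lemsingle} yields $\bar\iota_x(S)\geq\de_2$, for a constant $\de_2>0$. This proves (1).

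{\em Step 2. The other pairs.} Suppose $S=\{g,h\}$ is not split at $x$. Define $m$ by $H(m)=H(b(g))\cup H(b(h))$. Then $P(m,x)$ is a nonempty chain $a_1<\dots<a_k$ whose members cross both $g$ and $h$. The set $S'=\{g,h,a_1\}$ is outgoing at $m$. Each of its pairs is split at $m$: two of them are crossing pairs, and every incoming hyperplane at $m$ lies below $g$ or $h$.

Some member of $S'$ has base $m$. Indeed, if $g$ and $h$ do not, then they cross distinct incoming hyperplanes at $m$, and these are the only two. The hyperplane $a_1$ crosses neither of them, since no three hyperplanes pairwise cross. So $b(a_1)=m$.

By Lemma \ref{lembased} and Step 1, $\iota_m(S')\geq\de_0\de_2/4$. Let $u=\al u_g+\al'u_h$ with $\max(|\al|,|\al'|)=1$. Then $\dist_m(u,\R u_{a_1})\geq\de_0\de_2/4$ and $\|u\|_m\leq6$. Lemma \ref{lemchain}, with $W=\{0\}$ and $\kappa=\de_1$, gives $\|u\|_x\geq\de_0\de_2/16$. This proves (2).

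{\em Step 3. Triples.} Let $S=\{g,g',h\}$, where $g$ crosses $g'$. If some member has base $x$, use Lemma \ref{lembased} and (2). Otherwise $g$ and $g'$ cross distinct incoming hyperplanes, and $h$ crosses one of these. Say $g$ and $h$ both cross $a$. Then $a$ is a predecessor of $g'$, and we use Lemma \ref{lemtriangular} and (2).
\end{proof}

We record a dual form of (3). For such a triple $S$, every vector of $K(x)$ is a combination of the $u_s$ with coefficients at most $1/\de$ in absolute value. Hence every functional satisfies
\begin{equation}
\label{eqndual}
\max_{s\in S}|\phi(u_s)|\geq\tfrac13\de\,\|\phi\|_x.
\end{equation}

Next we show that the bodies grow slowly in the direction $r$.

\begin{corollary}
\label{corslow}
If $P(m,x)$ is a chain, then $\|r\|_x\geq c\|r\|_m$. Consequently $\|r\|_x\geq c^{d(m,x)}\|r\|_m$ whenever $m\leq x$.
\end{corollary}

\begin{proof}
Rescale so that $\|r\|_m=1$, and let $a_1$ be the first step. If $\|r-\al u_{a_1}\|_m=t$, then $|\al|\leq t/\de$ by Proposition \ref{propgeneral}(1), so $1\leq t+3t/\de$. Thus $\dist_m(r,\R u_{a_1})\geq\de/4$. Now apply Lemma \ref{lemchain} with $W=\{0\}$. For the second assertion, go one edge at a time.
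\end{proof}

\section{Growth of functionals}
\label{secgrowth}

In this section we fix vertices $m<x$ and compare $K(x)$ with $K(m)$. We abbreviate $P=P(m,x)$, $\ell=\ell(P)$, $s=s(P)$ and $q=q_{m,x}$. We also set $\eta=\de^2/48$.

\begin{lemma}[Positivity]
\label{lempositive}
Suppose $\phi\neq0$ satisfies $\phi(u_g)\geq\eta\|\phi\|_m$ for every first step $g$ of $P$. Then $\phi(v_h)\geq\eta(\la/2)^i\|\phi\|_m$ for every $h\in P$ of height $i$.
\end{lemma}

\begin{proof}
Normalize $\|\phi\|_m=1$, and assume $\eta\la\geq8$. We induct on the height, proving also that $\phi(v_h)\geq(\la/2)\phi(v_a)$ whenever $a<h$ in $P$. Height one is the hypothesis.

Let $h$ have larger height, and put $M=\max\{\phi(v_a)\mid a\in P,\ a<h\}$. By induction all these values are at least $4$, and they increase along $<$. So $M$ is attained at a predecessor of $h$, and $\|\phi\|_{b(h)}\leq M$. A second predecessor contributes at least $-1$ to $\phi(u_h)$, since it lies in $P$ or in $H(m)$. Therefore $\phi(u_h)\geq M-1-M/4\geq M/2$, which proves both assertions.
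\end{proof}

By Proposition \ref{propgeneral}(1) and the Hahn--Banach theorem, there is a functional $\chi$ with $\|\chi\|_m\leq2/\de$ that equals $1$ on $u_g$ for each first step $g$. Lemma \ref{lempositive} applies to it, and shows that
\begin{equation}
\label{eqntopvector}
\|q\|_m\geq\eta(\la/2)^\ell.
\end{equation}

\begin{lemma}
\label{lemsizes}
\begin{enumerate}[(1)]
\item $\eta(\la/2)^\ell\leq\max_{\phi\neq0}\|\phi\|_x/\|\phi\|_m\leq(3\la)^\ell$.
\item $(c\la)^{|P|}\leq\vol K(x)/\vol K(m)\leq(C\la)^{|P|}$.
\item $\|\phi_{m,x}\|_x\leq C^{|P|}$.
\item If $\psi(q)=0$, then $\|\psi\|_x\leq C^{|P|}\la^s\|\psi\|_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The lower bound is \eqref{eqntopvector}. For the upper bound, add one layer at a time and use \eqref{eqnthree}.

(2) If $h$ is outgoing at $z$, then $\de\la\leq\|v_h\|_z\leq3\la$. Apply \eqref{eqnaddvector} to one edge at a time.

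(3) Choose $\phi$ with $\|\phi\|_x=1$ and $\phi(r)=\|r\|_x$. Then $\|\phi\|_m\geq c^{|P|}$ by Corollary \ref{corslow}. Now use the minimality of $\phi_{m,x}$.

(4) Let $\pi$ be the orthogonal projection along $q$. Since $q\in K(x)$, it follows from \eqref{eqnprojection}, \eqref{eqntopvector} and (2) that
$$
\frac{\vol\pi K(x)}{\vol\pi K(m)}\leq\frac3{\|q\|_m}\cdot\frac{\vol K(x)}{\vol K(m)}\leq C^{|P|}\la^s.
$$
The functional $\psi$ factors through $\pi$. If $\psi\neq0$, then $\pi K(x)$ contains a vector of $\pi K(m)$-norm at least $\|\psi\|_x/\|\psi\|_m$. By \eqref{eqnaddvector} with $n=2$, this ratio is at most twice the ratio of the areas.
\end{proof}

The next lemma says that $q$ points almost into the span of the first steps.

\begin{lemma}
\label{lemnearspan}
Suppose $\|\theta\|_m=1$, and $\theta(u_g)=0$ for every first step $g$. Then there is $\psi$ with $\|\psi\|_m=1$, $\psi(q)=0$ and $\|\psi-\theta\|_m\leq\de/6$. In particular $\|\psi_{m,x}-\theta_{m,x}\|_m\leq\de/6$.
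\end{lemma}

\begin{proof}
The functionals $2\eta\chi\pm\theta$ have norm at most $2$, and take the value $2\eta$ on $u_g$ for each first step $g$. By Lemma \ref{lempositive} both are positive on $q$. So $\be=\theta(q)/\chi(q)$ satisfies $|\be|<2\eta$. The functional $\theta-\be\chi$ vanishes on $q$, and lies within $4\eta/\de=\de/12$ of $\theta$. Normalizing moves it by at most a further $\de/12$.
\end{proof}

When there are two first steps, we can get some growth with no assumption on signs.

\begin{lemma}
\label{lemtwosteps}
Suppose $P$ has two first steps, and $|\phi(u_g)|\geq\eta\|\phi\|_m$ for at least one of them. Then $\|\phi\|_x\geq(\eta\la)^s\|\phi\|_m$.
\end{lemma}

\begin{proof}
We may assume $\phi\neq0$. Let $m=z_1<\dots<z_s$ be the vertices at which the two-element layers begin. That is, $H(z_i)$ consists of $H(m)$ and all layers below the $i$-th two-element layer. It suffices to show that this layer contains some $g$ with $|\phi(u_g)|\geq\eta\|\phi\|_{z_i}$, for then $\|\phi\|$ is multiplied by at least $\eta\la$ on crossing it. This holds for $i=1$. Assume it for $i<s$, and write $z=z_i$, $z'=z_{i+1}$. Thus $\|\phi\|_{z'}\geq\eta\la\|\phi\|_z$.

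One passes from $z$ to $z'$ by two edges followed by a chain. So $\|r\|_{z'}\geq c\|r\|_z$ by Corollary \ref{corslow}. For $\hat r=r/\|r\|_{z'}$ we get
$$
|\phi(\hat r)|\leq C\|\phi\|_z\leq\frac{C}{\eta\la}\|\phi\|_{z'}.
$$
Let $g,g'$ be the crossing pair that begins at $z'$. By Proposition \ref{propgeneral}(1) and \eqref{eqnthree}, every vector of $K(z')$ is a combination of $\hat r,u_g,u_{g'}$ with coefficients at most $7/\de$ in absolute value. So $|\phi|$ is at least $\frac{\de}{21}\|\phi\|_{z'}$ on one of these three vectors. For large $\la$ this vector is not $\hat r$. Since $\de/21\geq\eta$, the induction is complete.
\end{proof}

\section{The proof of Theorem \ref{thmmain}}
\label{secproof}

The theorem will follow from an estimate that is uniform over finite complexes.

\begin{theorem}
\label{thmbodies}
Let $\eps=1/200$. If $\la$ is large in terms of $\De$, then for all vertices $x,y$,
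$$
\eps\,d(x,y)\log\la\leq D(K(x),K(y))\leq d(x,y)\log(3\la).
$$
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{eqnthree}. For the lower bound let $k=d(x,y)\geq1$, and suppose that $D(K(x),K(y))<\eps k\log\la$. Put $m=x\wedge y$. Write $P_x=P(m,x)$, $\ell_x=\ell(P_x)$, $s_x=s(P_x)$ and
$$
\ga_x(\phi)=\log_\la\big(\|\phi\|_x/\|\phi\|_m\big),
$$
and likewise for $y$. The sets $P_x,P_y$ are disjoint, and $|P_x|+|P_y|=k$. Every estimate below involves a loss of at most $C^k$. We take $\la$ so large that each such loss is at most $\la^{\eps k}$.

{\em Step 1. The two sides have nearly the same shape.} By Corollary \ref{corslow}, the ratio $\|r\|_x/\|r\|_y$ lies between $\la^{-\eps k}$ and $\la^{\eps k}$. If $tK(x)\subset K(y)\subset t'K(x)$, then this ratio also lies between $t$ and $t'$. Hence
$$
\la^{-2\eps k}K(x)\subset K(y)\subset\la^{2\eps k}K(x).
$$
In particular,
\begin{equation}
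\label{eqnclose}
|\ga_x(\phi)-\ga_y(\phi)|\leq2\eps k\quad\text{for all }\phi\neq0.
\end{equation}
By Lemma \ref{lemsizes}(1) and (2), which are trivial for an empty interval, we get $|\ell_x-\ell_y|\leq4\eps k$ and $\big||P_x|-|P_y|\big|\leq8\eps k$. Since $\ell_x+\ell_y\geq k/2$, it follows that
\begin{equation}
\label{eqnshape}
\ell_x,\ell_y\geq k/4-2\eps k>0,\qquad|s_x-s_y|\leq12\eps k.
\end{equation}

{\em Step 2. The hyperplanes that control the test functionals.} Suppose for this step that the lowest numbered member $a$ of $P_x\cup P_y$ lies in $P_x$. It is then a first step of $P_x$. Let
$$
Q=\{h\in P_x\mid a<h\text{ and }m\leq b(h)\}.
$$
This is an upper set in $P_x$. Let $h_1,\dots,h_j\in Q$, each a predecessor of the next. By Lemma \ref{lemorder}, property (T) applies to this sequence and to $(m,y)$. Here $j,n\leq k$. So the test functionals $\tau$ of $(m,y)$ satisfy
\begin{equation}
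\label{eqncontrol}
|\tau(v_{h_j})|\geq C^{-k}\la^j\|\tau\|_{b(h_1)}.
\end{equation}

We will use the following observation. If $h\in P_x$ and $m\not\leq b(h)$, then some incoming hyperplane at $m$ is not below $h$. It is then incomparable with every $g\in P_x$ satisfying $g\leq h$, and so crosses all of them.

{\em Step 3. The case $s_x,s_y\leq k/5$.} Exchanging $x$ and $y$ if necessary, we are in one of three situations:
\begin{enumerate}[(a)]
\item $P_x$ and $P_y$ each have one first step;
\item $P_x$ has one first step and $P_y$ has two;
\item both have two, and the lowest numbered member of $P_x\cup P_y$ lies in $P_x$.
\end{enumerate}
In each situation there is $\theta$ with $\|\theta\|_m=1$ such that $\theta(u_g)=0$ for the first steps $g$ of $P_y$, and $|\theta(u_h)|\geq\de$ for the first steps $h$ of $P_x$. In (a) this follows from Proposition \ref{propgeneral}(2) and the Hahn--Banach theorem. In (b) and (c) take $\theta=\theta_{m,y}$, and use Proposition \ref{propgeneral}(3).

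Lemma \ref{lemnearspan} now gives $\psi$ with $\|\psi\|_m=1$, $\psi(q_{m,y})=0$, and
$$
|\psi(u_h)|\geq\de-3\cdot\de/6\geq\eta\quad\text{for each first step }h\text{ of }P_x.
$$
In (b) and (c) we take $\psi=\psi_{m,y}$. By Lemma \ref{lemsizes}(4), $\ga_y(\psi)\leq s_y+\eps k$.

We claim that $\ga_x(\psi)\geq\ell_x-\eps k$. In (a) and (b) this is Lemma \ref{lempositive}, applied to $\psi$ or $-\psi$. In (c), take a longest chain $g_1<\dots<g_{\ell_x}$ in $P_x$. Each member is a predecessor of the next, and $g_1\notin Q$. Let $i$ be the largest index with $g_i\notin Q$.

Only one first step of $P_x$ is $\leq g_i$. Otherwise $a<g_i$, so $m\not\leq b(g_i)$, and by the observation in Step 2 some hyperplane would cross both first steps. This is impossible. We may therefore apply Lemma \ref{lempositive} to $\psi$ or $-\psi$ and the lower set $\{g\in P_x\mid g\leq g_i\}$. This gives $|\psi(v_{g_i})|\geq\eta(\la/2)^i$. If $i<\ell_x$, apply \eqref{eqncontrol} to $g_{i+1},\dots,g_{\ell_x}$, noting that $\|\psi\|_{b(g_{i+1})}\geq|\psi(v_{g_i})|$. The claim follows.

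Combining the claim with \eqref{eqnclose} and \eqref{eqnshape}, we obtain
$$
k/4-3\eps k\leq\ga_x(\psi)\leq\ga_y(\psi)+2\eps k\leq k/5+3\eps k.
$$
This is false for $\eps=1/200$.

{\em Step 4. The case $\max(s_x,s_y)>k/5$.} By \eqref{eqnshape}, both $s_x$ and $s_y$ are at least $k/10$. By symmetry we may assume that the lowest numbered member $a$ of $P_x\cup P_y$ lies in $P_x$. Let $\phi=\phi_{m,y}$. By Lemma \ref{lemsizes}(3) and \eqref{eqnclose},
\begin{equation}
\label{eqnslow}
\ga_x(\phi),\ \ga_y(\phi)\leq3\eps k<k/20-\eps k.
\end{equation}

Suppose first that one of $P_x,P_y$ has two first steps $g,g'$. By Lemma \ref{lemtwosteps} and \eqref{eqnslow}, both $|\phi(u_g)|$ and $|\phi(u_{g'})|$ are less than $\eta$. Since $\eta\leq\de/3$, inequality \eqref{eqndual} shows that $|\phi(u_h)|\geq\eta$ for each first step $h$ of the other set. Apply Lemma \ref{lempositive} or Lemma \ref{lemtwosteps} to that set, according to whether it has one or two first steps. The growth exponent of $\phi$ there is at least $k/10-\eps k$, contrary to \eqref{eqnslow}.

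So $a$ is the only first step of $P_x$. By the observation in Step 2, each $h\in P_x\setminus Q$ other than $a$ crosses an incoming hyperplane at $m$ that also crosses $a$. At most one incoming hyperplane crosses $a$. Hence no two members of $P_x\setminus Q$ cross, and $P_x\setminus Q$ is a chain. Therefore $|Q|\geq|P_x|-\ell_x=s_x$. As $Q$ has no antichain of size three, a longest chain in $Q$ has at least $s_x/2\geq k/20$ members. Each is a predecessor of the next, because $Q$ is an upper set in $P_x$. Now \eqref{eqncontrol} gives $\ga_x(\phi)\geq k/20-\eps k$, again contrary to \eqref{eqnslow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Suppose first that $Y$ is finite. Put $\la=e^t$, and let $f(x)\in X$ be the class of the ellipsoid $J(K(x))$, with $J(B)=B$. Passing to ellipsoids changes $D$ by at most $\log3$. For $t\geq t_0(\De)$, Theorem \ref{thmbodies} therefore gives
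$$
\tfrac1{400}\,t\,d(x,y)\leq D(f(x),f(y))\leq2t\,d(x,y).
$$
Since $D$ and $d_X$ are bi-Lipschitz equivalent, this is the required estimate.

In general, exhaust $Y$ by finite convex subcomplexes containing $o$. These are CAT(0) square complexes of degree at most $\De$, and their $1$-skeleta are isometrically embedded. The resulting maps satisfy the same inequalities, and all send $o$ to the class of $B$. As $X$ is proper, a subsequence converges pointwise, and the limit satisfies the inequalities as well.
\end{proof}

\section{The proofs of Corollaries \ref{corlattice} and \ref{corranktwo}}
\label{seccor}

\begin{proof}[Proof of Corollary \ref{corlattice}]
A square complex with a geometric action has bounded degree and is quasi-isometric to the acting group, and $\Lambda$ is quasi-isometric to $X$. So the first assertion follows from Theorem \ref{thmmain}. It applies to $A_\Ga$ when $\Ga$ is triangle-free, using the universal cover of the Salvetti complex.

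If $\Ga$ contains a triangle, then $A_\Ga$ has a retract $\Z^3$, which is undistorted. A symmetric space of noncompact type that contains a quasi-isometric copy of $\R^n$ has rank at least $n$ \cite{AS}. So $A_\Ga$ does not embed quasi-isometrically in $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corranktwo}]
Clearly (2) implies (3). If $Z$ is reducible, it is a product of two rank one symmetric spaces, which are Gromov hyperbolic. By \cite[Theorem E]{BBP1}, the right-angled Artin group of the pentagon does not embed quasi-isometrically in $Z$. Thus (3) implies (1).

Suppose $Z$ is irreducible. Its isometry group is then locally isomorphic to a simple group with restricted root system $A_2$, $B_2$, $BC_2$ or $G_2$. By \cite[Th\'eor\`eme 7.2]{BT}, this group contains a split subgroup of type $A_2$, $B_2$ or $G_2$. In the last case the long roots give a split subgroup of type $A_2$. So, up to scale, $Z$ contains a totally geodesic copy of $X$ or of the symmetric space of $\Sp_4(\R)$. Fisher--Whyte \cite{FW} proved that $X$ embeds quasi-isometrically in the latter. In either case $X$ embeds quasi-isometrically in $Z$, and (2) follows from Theorem \ref{thmmain}.
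\end{proof}

\begin{thebibliography}{BBP26a}

\bibitem[AS86]{AS}
M.~T. Anderson and V.~Schroeder.
\newblock Existence of flats in manifolds of nonpositive curvature.
\newblock {\em Invent. Math.}, 85:303--315, 1986.

\bibitem[BBP26a]{BBP1}
S.~Bader, O.~Bensaid, and H.~Petyt.
\newblock From branching quasiflats to flats in CAT(0) cube complexes.
\newblock arXiv:2605.10248, 2026.

\bibitem[BBP26b]{BBP2}
S.~Bader, O.~Bensaid, and H.~Petyt.
\newblock Quasiisometric embeddings between right-angled Artin groups: rigidity.
\newblock arXiv:2605.12300, 2026.

\bibitem[BBP26c]{BBP3}
S.~Bader, O.~Bensaid, and H.~Petyt.
\newblock Quasiisometric embeddings of right-angled Artin groups into products.
\newblock arXiv:2610.37824, 2026.

\bibitem[BDS07]{BDS}
S.~Buyalo, A.~Dranishnikov, and V.~Schroeder.
\newblock Embedding of hyperbolic groups into products of binary trees.
\newblock {\em Invent. Math.}, 169:153--192, 2007.

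\bibitem[BN24]{BN}
O.~Bensaid and T.~Nguyen.
\newblock Embedding products of trees into higher rank.
\newblock arXiv:2405.02226, 2024.

\bibitem[BT65]{BT}
A.~Borel and J.~Tits.
\newblock Groupes r\'eductifs.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 27:55--150, 1965.

\bibitem[DP26]{DP}
J.~Davies and H.~Petyt.
\newblock CAT(0) square complexes that do not embed into finite products of trees.
\newblock arXiv:2609.17285, 2026.

\bibitem[EMM98]{EMM}
A.~Eskin, G.~Margulis, and S.~Mozes.
\newblock Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture.
\newblock {\em Ann. of Math. (2)}, 147:93--141, 1998.

\bibitem[FW18]{FW}
D.~Fisher and K.~Whyte.
\newblock Quasi-isometric embeddings of symmetric spaces.
\newblock {\em Geom. Topol.}, 22:3049--3082, 2018.

\bibitem[Gan81]{Gan}
E.~R. Gansner.
\newblock Acyclic digraphs, Young tableaux and nilpotent matrices.
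\newblock {\em SIAM J. Algebraic Discrete Methods}, 2:429--440, 1981.

\bibitem[Joh48]{John}
F.~John.
\newblock Extremum problems with inequalities as subsidiary conditions.
\newblock In {\em Studies and Essays Presented to R.~Courant}, pages 187--204. Interscience, New York, 1948.

\bibitem[NR98]{NR}
G.~A. Niblo and L.~D. Reeves.
\newblock The geometry of cube complexes and the complexity of their fundamental groups.
\newblock {\em Topology}, 37:621--633, 1998.

\bibitem[Rol98]{Rol}
M.~Roller.
\newblock Poc sets, median algebras and group actions.
\newblock Habilitationsschrift, Regensburg, 1998.

\bibitem[Rul08]{Rull}
A.~Rull.
\newblock Embedding of right-angled Artin and Coxeter groups into products of trees.
\newblock Thesis, Universit\"at Z\"urich, 2008.

\bibitem[Sag95]{Sag}
M.~Sageev.
\newblock Ends of group pairs and non-positively curved cube complexes.
\newblock {\em Proc. London Math. Soc. (3)}, 71:585--617, 1995.

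\bibitem[Wan07]{Wang}
S.~Wang.
\newblock Representations of surface groups and right-angled Artin groups in higher rank.
\newblock arXiv:math/0701493, 2007.

\end{thebibliography}

\end{document}
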